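\documentclass[12pt,reqno]{amsart}

\usepackage[vmargin=1in,hmargin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathcal D}
\newcommand{\SSS}{\mathcal S}
\newcommand{\XX}{\mathcal X}
\newcommand{\FF}{\mathcal F}
\newcommand{\WW}{\mathcal W}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[On the weak type $(1,1)$ of Fourier integral operators]{On the weak type $(1,1)$ of Fourier integral operators with degenerate canonical relations and projections of variable rank}
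\author{Claude}
\date{Autonomous unpublished manuscript}

\frenchspacing

\begin{abstract}
We determine the critical order for the weak type $(1,1)$ of Fourier integral operators from $Y\subseteq\RR^m$ to $X\subseteq\RR^n$ whose canonical relation projects submersively to $Y$. It equals $-k/2+(n-m)/4$, where $m+k$ is the maximal rank of the projection of the relation to $X\times Y$, and the estimate holds at this order. The relation need not be a canonical graph and the rank need not be constant. Tao's theorem is the case of canonical graphs and $k=n-1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a Fourier integral operator of order $r$ which takes functions on the open set $Y\subseteq\RR^m$ to functions on the open set $X\subseteq\RR^n$, and let $\Lambda$ be its canonical relation. Suppose first that $m=n$ and that $\Lambda$ is locally a canonical graph. Seeger, Sogge and Stein \cite{SSS} proved that $T$ maps the Hardy space $H^1$ locally into $L^1$ when $r\leq-(n-1)/2$. They improved this to $r\leq -k/2$ when the projection $\Lambda\rightarrow X\times Y$ has rank at most $n+k$ and satisfies a smooth factorisation condition; see \cite{R1,R2} for this condition and for examples where it fails. The behaviour on $L^1$ itself is a separate question. Tao \cite{Tao} showed that $T$ is of weak type $(1,1)$ when $r\leq-(n-1)/2$, and this was extended to complex phases in \cite{CR2}. In the opposite direction, Cardona and Ruzhansky \cite[Theorem 1.1]{CR1} showed that an elliptic $T$ is not of weak type $(1,1)$ when $r>-k/2$ and the maximal rank is $n+k$. The two conditions match only for $k=n-1$, and this is the case for which a characterisation is given in \cite{CR1}. This leaves the problem of whether the weak type estimate holds at the order $-k/2$ for every $k$. The same question can be asked for degenerate relations, i.e. those which are not local graphs. Their $L^2$ theory depends on the type of the singularities \cite{GS}, and $H^1$ and $L^p$ estimates for folds are obtained in \cite{CC}, but we know of no general weak type result for them. We answer both questions in Theorem \ref{the-main}. Assuming only that $\Lambda\rightarrow Y$ is a submersion (which is automatic for graphs) and that $\Lambda\rightarrow X\times Y$ has rank at most $m+k$, we show that $T$ is locally of weak type $(1,1)$ whenever
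\begin{equation*}
r\leq-\frac k2+\frac{n-m}{4}.
\end{equation*}
This condition is also necessary if $T$ is elliptic at a point where the rank is $m+k$. All our phases are real and all our symbols are of type $(1,0)$.\\
\indent Part of our argument resembles the way in which Pilipovi\'c, Prangoski and Tuti\'c \cite{PPT} estimate pullbacks on Banach spaces whose Fourier image is not solid. They straighten a map of constant rank, so that the variables split and the singular part becomes a tensor product with a Dirac mass, and they arrange for the remaining factors to be smooth multipliers. Neither $L^1$ nor general Fourier integral operators are treated there. We work in the non-solid space $\FF L^1$ and straighten the gradient of a phase $\phi$, on the open set where this map has constant rank $k$. The outcome is Theorem \ref{the-waves}: up to an error with a power gain, $\lambda^{-k/2}e^{i\lambda\phi}$ is an absolutely convergent superposition of tangent plane waves whose amplitudes do not depend on $\lambda$. For homogeneous $\phi$, this writes $|D|^{-k/2}e^{-i\phi(D)}$ microlocally as a series of convolutions with bounded measures followed by the conic multipliers used in \cite{PPT}. It is this exact form of the leading term that we need, since bounds for the dyadic pieces of a kernel cannot be summed in weak $L^1$.\\
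\indent Two further ideas come from \cite{Tao}: to factor $T$ through an averaging operator (which is attributed there to Stein) and to split the frequencies according to the size of the curvature. The new difficulty for $k<n-1$ is that the fibres of $\nabla\phi$ are no longer just rays, and they may have no limit at points where the rank drops. Away from such points we use a quantitative form of the classical fact that the fibres are affine and do not terminate (cf. \cite{HN}). Near them we replace the phase by Taylor polynomials and use semialgebraic volume bounds, as in Yomdin's quantitative Sard theorem \cite{YC}, together with the method of steepest descent.

\section{Preliminaries}

Our Fourier transform is $\FF g(\xi):=\int_{\RR^n}e^{-ix\xi}g(x)dx$, and $\psi(D)g:=\FF^{-1}(\psi\FF g)$. We write $B(x,t)$ for open balls, $|S|$ for the Lebesgue measure of $S$, $\langle x\rangle$ for $(1+|x|^2)^{1/2}$, $\|\mu\|$ for the total variation of a measure and $\|g\|_{\mathcal C^N}$ for $\max_{|\alpha|\leq N}\|\partial^\alpha g\|_{L^\infty}$. As in \cite{PPT}, $\XX(\RR^n)$ consists of the smooth functions which are positively homogeneous of degree $0$ outside some ball, and $\XX_0(\RR^n)$ of those among them which vanish near the origin.\\
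\indent The space $\FF L^1$ is a Banach algebra with norm $\|g\|_{\FF L^1}:=(2\pi)^{-n}\|\FF g\|_{L^1}$. This norm is unchanged by modulations and by invertible affine substitutions. If $g$ is supported in a fixed compact set and $R\geq1$, integration by parts gives
\begin{equation}\label{ine-fl}
\int_{|x|\geq R}|\FF g|dx\leq CR^{-1}\|g\|_{\mathcal C^{n+1}},\qquad \|g\|_{\FF L^1}\leq CR^n\|g\|_{L^\infty}+CR^{-1}\|g\|_{\mathcal C^{n+1}}.
\end{equation}
Set $\|g\|_{1,\infty}:=\sup_{t>0}t|\{|g|>t\}|$. Dividing the level $t$ in proportion to the numbers $\|g_j\|_{1,\infty}^{1/2}$, one finds
\begin{equation}\label{ine-weak-sum}
\Big\|\sum_j|g_j|\Big\|_{1,\infty}\leq\Big(\sum_j\|g_j\|_{1,\infty}^{1/2}\Big)^2.
\end{equation}
The Mikhlin theorem \cite[Theorem 6.2.7]{Grafakos} states that
\begin{equation}\label{ine-mikhlin}
\|\psi(D)g\|_{1,\infty}\leq C\max_{|\alpha|\leq n}\sup_{\xi}|\xi|^{|\alpha|}|\partial^\alpha\psi(\xi)|\,\|g\|_{L^1},\quad g\in L^1\cap L^2.
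\end{equation}
We also need the inequality of Brudnyi and Ganzburg \cite{BG}: for a cube $Q$ and a nonzero real polynomial $P$ of degree at most $d$,
\begin{equation}\label{ine-remez}
|\{\xi\in Q\,|\,|P(\xi)|\leq t\max_Q|P|\}|\leq C_nt^{1/d}|Q|,\quad t>0.
\end{equation}

\subsection{Two estimates for polynomials}

In this subsection $n\geq2$ and $\mathbf B:=\{z\in\CC^n\,|\,|z|\leq2\}$, while $B(0,1)$ is the unit ball of $\RR^n$. A \textit{semialgebraic family} is the collection of fibres of one semialgebraic set over a space of parameters. We recall the following facts.
\begin{itemize}
\item[$(a)$] For a semialgebraic family of compact pairs $W'\subseteq W$, there are finitely many pairs of finite simplicial complexes such that each $(W,W')$ is the image of one of them under a semialgebraic homeomorphism, and the graphs of these homeomorphisms form a semialgebraic family \cite[Theorems 9.2.1 and 9.3.2]{BCR}.
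\item[$(b)$] The members of a semialgebraic family which lie in a fixed ball and have dimension at most $n$ have uniformly bounded $n$-dimensional Hausdorff measure \cite[Chapter 5]{YC}.
\item[$(c)$] Compact semialgebraic chains are integral currents, so that Stokes' formula holds for them, and their push-forward by continuous semialgebraic maps commutes with the boundary \cite[Section 3]{HLTV}.
\end{itemize}
The constants $C_d$ below depend only on $n$ and $d$, and not on the coefficients of the polynomials.

\begin{lemma}\label{lem-contour}
Let $s>0$ and let $\Psi$ be a polynomial on $\CC^n$ of degree at most $d$ such that $\operatorname{Re}\Psi(\xi)=-s|\xi|^2$, $\xi\in\RR^n$, and $|\nabla\Psi|\geq2s$ on $\mathbf B$. Then, for every polynomial $g$,
\begin{equation*}
\Big|\int_{B(0,1)}g(\xi)e^{\Psi(\xi)}d\xi\Big|\leq C_de^{-s}\max_{\mathbf B}|g|.
\end{equation*}
\end{lemma}

\begin{proof}
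Set $W:=\{z\in\mathbf B\,|\,\operatorname{Re}\Psi(z)\leq-s\}$, so that $\mathbb S^{n-1}\subseteq W$. Along the flow of $-\overline{\nabla\Psi}/|\nabla\Psi|^2$ we have $d\Psi/dt=-1$, and the speed is at most $1/(2s)$. Let $\xi\in\overline{B(0,1)}$ flow for the time $s(1-|\xi|^2)$. It stays in $\{|z|\leq3/2\}$ and arrives in $W$. This defines a continuous map $\overline{B(0,1)}\rightarrow W$ which fixes $\mathbb S^{n-1}$. Hence the sphere is homologous to zero in $W$.\\
\indent Apply $(a)$ to the pairs $(W,\mathbb S^{n-1})$, with $s$ and the coefficients of $\Psi$ as parameters. In each simplicial pair that occurs, the fundamental cycle of the sphere bounds a simplicial $n$-chain, and we fix one such chain. Its image is a semialgebraic chain $Z$ in $W$ with $\partial Z=\partial B(0,1)$ (after a change of sign if needed), and its mass is at most $C_d$ by $(b)$. The form $ge^\Psi dz_1\wedge\dots\wedge dz_n$ is closed on $\CC^n$, hence exact. By $(c)$, its integrals over $B(0,1)$ and over $Z$ agree. It remains to use that $|e^\Psi|\leq e^{-s}$ on $W$.
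\end{proof}

\begin{lemma}\label{lem-volume}
Let $G:\CC^n\rightarrow\CC^n$ be a polynomial map of degree at most $d$. Let $m_j$ be the largest modulus of a $j\times j$ minor of $G'$ on $\overline{B(0,1)}$, with $m_0:=1$. For $t>0$, the set $S:=\{x\in\RR^n\,|\,\operatorname{dist}(x,G(\mathbf B))\leq t\}$ satisfies $|S|\leq C_d\sum_{j=0}^nt^{n-j}m_j$.
\end{lemma}

\begin{proof}
Set $F(z,z'):=G(z)+tz'$. For $x\in S$, let $\sigma(x)$ be the lexicographically smallest solution of $F=x$ in $\mathbf B\times\{z'\in\CC^n\,|\,|z'|\leq1\}\subseteq\RR^{4n}$. The map $\sigma$ is injective and, by the Tarski--Seidenberg theorem, its graph belongs to a semialgebraic family which depends only on $n$ and $d$. Thus $\sigma$ is $\mathcal C^1$ on an open subset of $S$ of full measure, and $\sigma(S)$ has $n$-dimensional measure at most $C_d$ by $(b)$. On that open subset, $F'(\sigma(x))\sigma'(x)=\operatorname{Id}$ as a product of complex matrices.\\
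\indent Each $n\times n$ minor of $F'$ is $\pm t^{n-j}$ times a $j\times j$ minor of $G'$. The latter is a polynomial of bounded degree, so its modulus on $\mathbf B$ is at most $C_dm_j$. Each $n\times n$ minor of $\sigma'$ is bounded by $2^n$ times the $n$-dimensional Jacobian $J_\sigma$ of $\sigma$. The Cauchy--Binet formula gives $1\leq C_dJ_\sigma\sum_jt^{n-j}m_j$. We integrate over $S$ and apply the area formula.
\end{proof}

\section{The approximation of $e^{i\lambda\phi}$ by tangent plane waves}

Fix integers $1\leq k\leq n-1$ and $N\geq n+1$ and set $\varepsilon:=1/(8(N+n))$. Let $\Omega\subseteq\RR^n$ be open and let $\phi\in\mathcal C^\infty(\Omega)$ be real-valued with $\rank\phi''\leq k$ on $\Omega$. Fix $a,\widetilde a\in\DD(\Omega)$ with $\widetilde a=1$ on $K:=\supp a$. All constants in this section are uniform when $\phi$ varies in a bounded subset of $\mathcal C^\infty(\Omega)$. The letter $A$ denotes exponents which depend only on $n$ and on the number of derivatives being estimated.\\
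\indent By a \textit{tangent family} $\WW$ we mean a countable disjoint union $\Theta$ of balls in $\RR^k$ together with continuous assignments $\vartheta\mapsto c_\vartheta$ and $\vartheta\mapsto\ell_\vartheta$ on $\Theta$. Here $c_\vartheta$ is a function on $\RR^n$ with finite $\mathcal C^N$-norm, and $\ell_\vartheta$ is a real affine function which, whenever $c_\vartheta\neq0$, is the first order Taylor polynomial of $\phi$ at some point of $K$. We set
\begin{equation*}
\|\WW\|:=\int_\Theta\|c_\vartheta\|_{\mathcal C^N}d\vartheta,\qquad \WW_\lambda:=\int_\Theta c_\vartheta e^{i\lambda\ell_\vartheta}d\vartheta,\quad\lambda\geq1.
\end{equation*}
Tangent families are added by taking disjoint unions. By \eqref{ine-fl},
\begin{equation}\label{ine-family}
\|\widetilde a\WW_\lambda\|_{\FF L^1}\leq C\|\WW\|,\qquad \int_{\operatorname{dist}(x,\lambda\nabla\phi(K))\geq R}|\FF(\widetilde a\WW_\lambda)|dx\leq CR^{-1}\|\WW\|,\quad R\geq1.
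\end{equation}
Our aim is to approximate $ae^{i\lambda\phi}$ by $\lambda^{k/2}\widetilde a\WW_\lambda$. For this purpose we may dilate the variable and divide $\phi$ by a large constant. We therefore assume that $K':=K+\overline{B(0,3)}\subseteq\Omega$ and that $\|\phi''\|\leq1$ and $\|\partial_e\phi''\|\leq1$ on $K'$ for all unit vectors $e$.\\
\indent Let $J$ be the sum of the principal $k\times k$ minors of $\phi''$. This smooth function is the product of the nonzero eigenvalues of $\phi''$ where the rank is $k$, and it vanishes elsewhere. Thus $|J|$ dominates every $k\times k$ minor of $\phi''$, and $|J|\leq1$ on $K'$. Where $J\neq0$, we measure derivatives along the fibres of $\nabla\phi$ by
\begin{equation*}
[g]_j(\xi):=\sup\{|\partial_e^jg(\xi)|\,|\,e\in\ker\phi''(\xi),\,|e|=1\},\quad j\in\NN.
\end{equation*}
The first lemma straightens $\nabla\phi$ near a point where $|J|$ has size $\gamma$. The chart is thin across the fibres, but along them it has length of order $\gamma^\varepsilon$.

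\begin{lemma}\label{lem-chart}
There is $\varepsilon_1\in(0,1/2]$ with the following property. Let $0<\gamma\leq1$, $l:=\varepsilon_1\gamma^\varepsilon$, and let $\xi_0\in K$ satisfy $\gamma/2\leq|J(\xi_0)|\leq2\gamma$. Choose orthonormal coordinates $(w,v)\in\RR^k\times\RR^{n-k}$ centred at $\xi_0$ in which $\ker\phi''(\xi_0)=\{w=0\}$, and set $\zeta_0:=\phi_w(0,0)$. Then:
\begin{itemize}
\item[$(i)$] $[J]_j(\xi_0)\leq C_j\gamma^{1-\varepsilon j}$, $j\in\NN$.
\item[$(ii)$] On $Z:=B(0,\gamma/8)\times B(0,2l)$, we have $\|\phi_{ww}^{-1}\|\leq8/\gamma$ and $C^{-1}\gamma\leq|\det\phi_{ww}|\leq C\gamma$. The map $(w,v)\mapsto(\phi_w,v)$ is a diffeomorphism of $Z$ onto a set which contains $G:=B(\zeta_0,\gamma^2/64)\times B(0,2l)$. On $G$, its inverse $\kappa(\zeta,v)=(w(\zeta,v),v)$ satisfies $|w(\zeta,v)|\leq8|\zeta-\zeta_0|/\gamma$, $\|w_v\|\leq1$ and $|\partial^\alpha\kappa|\leq C_\alpha\gamma^{-A}$.
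\item[$(iii)$] On $G$, the maps $\kappa$, $\phi_{ww}^{-1}\circ\kappa$ and $\widetilde\phi(\zeta,v):=\zeta w(\zeta,v)-\phi(\kappa(\zeta,v))$ are affine in $v$. The function $\ell_\zeta(w,v):=\zeta w-\widetilde\phi(\zeta,v)$ is the first order Taylor polynomial of $\phi$ at each of the points $\kappa(\zeta,v')$, $|v'|<2l$. For smooth $g$,
\begin{equation}\label{ine-fibre}
C_j^{-1}[g]_j\circ\kappa\leq\max_{|\alpha|=j}|\partial_v^\alpha(g\circ\kappa)|\leq C_j[g]_j\circ\kappa\quad\mbox{on}\quad G.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Suppose for the moment that $\kappa$ is any smooth right inverse of $(w,v)\mapsto(\phi_w,v)$ defined on a product of balls. Differentiation gives
\begin{equation}\label{ide-legendre}
\widetilde\phi_\zeta=w,\quad \widetilde\phi_v=-\phi_v\circ\kappa,\quad \widetilde\phi_{\zeta\zeta}=\phi_{ww}^{-1}\circ\kappa,\quad w_v=-(\phi_{ww}^{-1}\phi_{wv})\circ\kappa.
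\end{equation}
Hence $-\widetilde\phi_{vv}=(\phi_{vv}-\phi_{vw}\phi_{ww}^{-1}\phi_{wv})\circ\kappa$, and this Schur complement vanishes because $\rank\phi''\leq k$. So $\widetilde\phi$, $w$ and $\phi_{ww}^{-1}\circ\kappa$ are affine in $v$, and $\nabla\phi\circ\kappa=(\zeta,-\widetilde\phi_v)=\nabla\ell_\zeta$ does not depend on $v$. In particular, the range of $\kappa_v$ is $\ker\phi''\circ\kappa$. Also, $\ell_\zeta=\phi$ at the points $\kappa(\zeta,v)$.\\
\indent Apply this near an arbitrary point where $J\neq0$, in coordinates adapted to that point as in the statement. There $w_v=0$, so the fibre through the point is a piece of $\{w=0\}$. On this piece, $\ker\phi''=\{w=0\}$ and $1/J=\det\phi_{ww}^{-1}$ is a polynomial in $v$ of degree at most $k$.\\
\indent Now let $e\in\ker\phi''(\xi_0)$ be a unit vector. We have shown that, for $t$ near $0$,
\begin{equation*}
\ker\phi''(\xi_0+te)=\ker\phi''(\xi_0)\quad\mbox{and}\quad J(\xi_0+te)\prod_{j=1}^k(1-z_jt)=J(\xi_0),
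\end{equation*}
with some $z_1,\ldots,z_k\in\CC$. The maximal subinterval of $[-1,1]$ around $0$ on which both identities hold is closed, because the second identity keeps $J$ away from zero. It is open in $[-1,1]$ by the preceding paragraph. Thus the identities hold for $|t|\leq1$.\\
\indent We claim that $z:=\max_j|z_j|\leq C\gamma^{-\varepsilon}$. We may assume that $z\geq1$. Fix an integer $p\geq1/\varepsilon$. The functions $\prod_j(1-u_jt)^{-1}$ with $\max_j|u_j|=1$ form a compact family and none of them is a polynomial. Hence the maximum modulus on $[-1/2,1/2]$ of the $p$-th derivative is bounded below on this family by some $c>0$. The function $J(\xi_0+te/z)/J(\xi_0)$ belongs to the family, so $c\leq Cz^{-p}\gamma^{-1}$, which gives the claim. This proves $(i)$. It also shows that $\gamma/4\leq|J(0,v)|\leq4\gamma$ for $|v|<2l$, if $\varepsilon_1$ is small enough.\\
\indent For such $v$, the matrix $H:=\phi_{ww}(0,v)$ has determinant $J(0,v)$ and norm at most $1$. Thus $\|H^{-1}\|\leq4/\gamma$ and $\|H^{-1}\phi_{ww}(w,v)-\operatorname{Id}\|\leq1/2$ for $|w|<\gamma/8$. Moreover, $\phi_w(0,v)=\zeta_0$ and $\phi_{wv}(0,v)=0$. Consequently, $w\mapsto H^{-1}(\phi_w(w,v)-\zeta_0)$ fixes $0$ and differs from the identity by a map with Lipschitz constant $1/2$. It is therefore injective on $B(0,\gamma/8)$, its modulus is at least $|w|/2$, and its image contains $B(0,\gamma/16)$. Together with \eqref{ide-legendre} and $\|\phi_{wv}(w,v)\|\leq|w|$, this yields $(ii)$. The first paragraph now applies on $G$ and gives $(iii)$; the inequalities \eqref{ine-fibre} follow from $\|w_v\|\leq1$ by polarisation.
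\end{proof}

\begin{proposition}\label{pro-regular}
There is $A_0\geq4$, depending only on $n$, with the following property. Let $0<\gamma\leq1$ and let $b\in\DD(\Omega)$ be supported in $K\cap\{\gamma/2\leq|J|\leq2\gamma\}$ and satisfy
\begin{equation}\label{ine-admissible}
|\partial^\alpha b|\leq C_\alpha\gamma^{-|\alpha|},\quad\alpha\in\NN^n,\qquad [b]_j\leq C_j\gamma^{-\varepsilon j},\quad j\in\NN.
\end{equation}
Then there is a tangent family $\WW$ such that $\|\WW\|\leq C\gamma^{1/4}$ and
\begin{equation*}
\|be^{i\lambda\phi}-\lambda^{k/2}\widetilde a\WW_\lambda\|_{\FF L^1}\leq C\gamma^{-A_0}\lambda^{k/2-1},\quad\lambda\geq\gamma^{-4}.
\end{equation*}
The constant $C$ depends on $b$ and $\gamma$ only through the constants in \eqref{ine-admissible}.
\end{proposition}

\begin{proof}
Set $\varrho:=\varepsilon_2\gamma^3$ with $\varepsilon_2:=\min\{\varepsilon_1,10^{-4}\}$. Let $\{\xi_\nu\}$ be a maximal $\varrho/4$-separated subset of $\supp b$; it has at most $C\gamma^{-3n}$ elements. Lemma \ref{lem-chart} provides coordinates $(w,v)$ and objects $\zeta_\nu$, $G_\nu$, $\kappa_\nu$ for each $\xi_\nu$. Let $\chi(z):=\exp(-1/(1-|z|^2))$ for $|z|<1$ and $\chi(z):=0$ otherwise. Define $\chi_\nu\in\DD(\kappa_\nu(G_\nu))$ by
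\begin{equation*}
\chi_\nu(\kappa_\nu(\zeta,v)):=\chi\big((\zeta-\zeta_\nu)/\varrho,v/l\big).
\end{equation*}
Since $\chi_\nu\geq e^{-2}$ on $B(\xi_\nu,\varrho/2)$, the sum $\chi_*:=\sum_\nu\chi_\nu$ is at least $e^{-2}$ near $\supp b$. Set $b_\nu:=b\chi_\nu/\chi_*$. Then $b=\sum_\nu b_\nu$ and $|\partial^\alpha b_\nu|\leq C_\alpha\gamma^{-A}$.\\
\indent The supports of the $\chi_\nu$ may overlap heavily, and we use the special form of $\chi$ to control the fibre derivatives. With $\varepsilon':=\varepsilon/(3n)$, we have $|\partial^\alpha\chi|\leq C_\alpha\chi^{1-\varepsilon'}$. By \eqref{ine-fibre} and H\"older's inequality, on $\supp b$ and for $j\geq1$,
\begin{equation*}
\sum_\nu[\chi_\nu]_j\leq Cl^{-j}\sum_\nu\chi_\nu^{1-\varepsilon'}\leq Cl^{-j}\gamma^{-3n\varepsilon'}\chi_*^{1-\varepsilon'}\leq C\gamma^{-2\varepsilon j}\chi_*.
\end{equation*}
Hence $[1/\chi_*]_j\leq C\gamma^{-2\varepsilon j}/\chi_*$ there, and the Leibniz rule gives
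\begin{equation}\label{ine-partition}
\sum_\nu[b_\nu]_j\leq C_j\gamma^{-2\varepsilon j},\quad j\in\NN.
\end{equation}
\indent Fix $\nu$ and work in its coordinates. Set $M:=n(n+3)$ and
\begin{equation*}
I(\zeta,v):=\Big(\frac\lambda{2\pi}\Big)^k\int_{\RR^k}e^{i\lambda(\phi(w,v)-\zeta w)}b_\nu(w,v)dw.
\end{equation*}
The following expansion is verified at the end of the proof.\\
\\
\noindent\textbf{Claim.} For $\lambda\geq\gamma^{-4}$,
\begin{equation*}
\Big|I(\zeta,v)-e^{-i\lambda\widetilde\phi(\zeta,v)}\sum_{j=0}^{M-1}\lambda^{k/2-j}c_{\nu,j}(\zeta,v)\Big|\leq C\gamma^{-A}\lambda^{k-M}\langle\zeta-\zeta_\nu\rangle^{-M}.
\end{equation*}
Here the functions $c_{\nu,j}$ do not depend on $\lambda$, are supported in $\kappa_\nu^{-1}(\supp b_\nu)$ and satisfy $|\partial^\alpha c_{\nu,j}|\leq C_\alpha\gamma^{-A}$. Moreover, $c_{\nu,0}$ equals $(b_\nu|\det\phi_{ww}|^{-1/2})\circ\kappa_\nu$ times a constant of modulus $(2\pi)^{-k/2}$.\\
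\\
\indent By Fourier inversion in $w$, we have $b_\nu e^{i\lambda\phi}=\int e^{i\lambda\zeta w}I(\zeta,v)d\zeta$. The Claim gives
\begin{equation}\label{ide-expansion}
b_\nu e^{i\lambda\phi}=\sum_{j=0}^{M-1}\lambda^{k/2-j}\int c_{\nu,j}(\zeta,v)e^{i\lambda\ell_\zeta}d\zeta+g,\qquad\|g\|_{L^\infty}\leq C\gamma^{-A}\lambda^{k-M}.
\end{equation}
Differentiating the other terms in \eqref{ide-expansion} shows that $\|g\|_{\mathcal C^{n+1}}\leq C\gamma^{-A}\lambda^{k/2+n+1}$. Thus \eqref{ine-fl} with $R=\lambda^{n+2}$ yields $\|\widetilde ag\|_{\FF L^1}\leq C\gamma^{-A}\lambda^{k/2-1}$. After multiplication by $\widetilde a$, the terms with $j\geq1$ obey the same bound, by \eqref{ine-fl} with $R=1$ applied to $\widetilde ac_{\nu,j}(\zeta,\cdot)$. Let $\WW$ be the tangent family formed by the pairs $(c_{\nu,0}(\zeta,\cdot),\ell_\zeta)$, for all $\nu$ and all $\zeta\in B(\zeta_\nu,\varrho)$. Summation over $\nu$ proves the required error estimate.\\
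\indent It remains to bound $\|\WW\|$. For fixed $\zeta$, the function $|\det\phi_{ww}|^{-1}\circ\kappa_\nu$ is a polynomial in $v$ of degree at most $k$, and it is comparable with $\gamma^{-1}$ on $B(0,2l)$. The $v$-derivatives of order $j$ of its square root are therefore bounded by $C\gamma^{-1/2}l^{-j}$. We use the Sobolev inequality in $v$, then \eqref{ine-fibre} and $d\zeta dv=|\det\phi_{ww}|d\xi\leq C\gamma d\xi$, and finally \eqref{ine-partition}, to obtain
\begin{align*}
\|\WW\|&\leq C\sum_\nu\sum_{|\alpha|\leq N+n}\iint|\partial_v^\alpha c_{\nu,0}|dvd\zeta\\
&\leq C\gamma^{1/2}\sum_{j=0}^{N+n}l^{-(N+n-j)}\int_{\supp b}\sum_\nu[b_\nu]_jd\xi\leq C\gamma^{1/2-2\varepsilon(N+n)}=C\gamma^{1/4}.
\end{align*}
\noindent\textbf{Proof of Claim.} We may assume that $|v|<2l$. If $|\zeta-\zeta_\nu|>2\varrho$, then $|\phi_w-\zeta|\geq|\zeta-\zeta_\nu|/2\geq\varrho$ on $\supp b_\nu$, and $M$ integrations by parts give the bound for $I$ itself. Let $|\zeta-\zeta_\nu|\leq2\varrho$ and set $H:=\phi_{ww}(\kappa_\nu(\zeta,v))$. We substitute $w=w(\zeta,v)+\gamma^2|H|^{-1/2}z$, where $|H|:=(H^2)^{1/2}$. By Lemma \ref{lem-chart} $(ii)$, the amplitude is then supported in $\{|z|\leq24\varepsilon_2\}$, and $|w|<\gamma/8$ for $|z|\leq48\varepsilon_2$. On the latter ball, set
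\begin{equation*}
f(z):=\gamma^{-4}\big(\phi(w,v)-\zeta w+\widetilde\phi(\zeta,v)\big).
\end{equation*}
Then $f(0)=0$, $f'(0)=0$ and the eigenvalues of $f''(0)$ are $\pm1$. The matrix $\gamma^2|H|^{-1/2}$ has norm at most $\sqrt8\gamma^{3/2}$. Hence all derivatives of $f$ are bounded independently of $\gamma$, the third ones by $8^{3/2}$, and so $|f'(z)|\geq|z|/2$. The stationary phase theorem \cite[Theorem 7.7.5]{hor1} therefore applies with uniform constants and with large parameter $\lambda\gamma^4$. Its remainder after $M$ terms is $O(\gamma^{-A}\lambda^{-M})$. The formula for its terms is invariant under linear substitutions. It shows that $c_{\nu,0}$ is as stated, and that $c_{\nu,j}$ is $|\det H|^{-1/2}$ times a polynomial in the entries of $H^{-1}$ and in the derivatives of $\phi$ and $b_\nu$ at $\kappa_\nu(\zeta,v)$, linear in $b_\nu$. The remaining assertions follow from Lemma \ref{lem-chart} $(ii)$.
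\end{proof}

The next lemma loses a small power of $\lambda$, but it is valid across the set where the rank drops.

\begin{lemma}\label{lem-concentration}
Fix $0<\eta\leq1/2$. Let $\lambda$ be sufficiently large and $\lambda^{-1}\leq\tau\leq1$. Let $b\in\DD(\Omega)$ be supported in $K$, with $|\partial^\alpha b|\leq C_\alpha\lambda^{\eta|\alpha|}$, $\alpha\in\NN^n$, and assume that $|J|\leq\tau$ on $\supp b+B(0,\lambda^{-\eta})$. Then there is a compact set $S\supseteq\lambda\nabla\phi(\supp b)+B(0,\lambda^\eta)$ such that
\begin{equation*}
|S|\leq C\tau\lambda^{k+5n\eta}\quad\mbox{and}\quad\int_{\RR^n\backslash S}|\FF(be^{i\lambda\phi})|dx\leq C.
\end{equation*}
\end{lemma}

\begin{proof}
Set $s:=\lambda^\eta$, $h:=\lambda^{-2\eta}$ and $t:=6s/h$, and fix an integer $d\geq(2n+2)/\eta$. Cover $K_1:=\supp b+\overline{B(0,h)}$ by at most $Ch^{-n}$ balls $B(\xi_\nu,h)$ with $\xi_\nu\in K_1$. Let $P_\nu$ and $Q_\nu$ be the Taylor polynomials of degree $d$ at $\xi_\nu$ of $\phi$ and of $b$. Then
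\begin{equation}\label{ine-taylor}
\lambda\max_{|\alpha|\leq2}|\partial^\alpha(\phi-P_\nu)|+|b-Q_\nu|\leq C\lambda^{-2n}\quad\mbox{on}\quad\overline{B(\xi_\nu,2h)},
\end{equation}
and $|Q_\nu|\leq C$ on $\xi_\nu+2h\mathbf B$. Let $S_\nu$ be the set from Lemma \ref{lem-volume} for this $t$ and $G_\nu(z):=\lambda\nabla P_\nu(\xi_\nu+2hz)$, and let $S:=\bigcup_\nu S_\nu$. By \eqref{ine-taylor}, $S$ contains the stated set. Also by \eqref{ine-taylor}, we have $m_j\leq C\lambda^j$ for $j<k$, $m_k\leq C\tau\lambda^k$ and $m_j\leq C$ for $j>k$. Hence $|S|\leq Ch^{-n}t^n\tau\lambda^k\leq C\tau\lambda^{k+5n\eta}$.\\
\indent Let $x\notin S$ and write
\begin{equation*}
\FF(be^{i\lambda\phi})(x)=\Big(\frac s\pi\Big)^{n/2}\iint_{\RR^{2n}}b(\omega+hz)e^{i\lambda\phi(\omega+hz)-ix(\omega+hz)-s|z|^2}dzd\omega.
\end{equation*}
The region $|z|\geq1$ contributes $O(e^{-s/2})$. In the rest, only $\omega\in K_1$ matters. For $\omega\in B(\xi_\nu,h)$, we replace $\phi$ and $b$ by $P_\nu$ and $Q_\nu$, at a total cost $O(\lambda^{-n})$. The exponent becomes the polynomial
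\begin{equation*}
\Psi(z):=i\lambda P_\nu(\omega+hz)-ix(\omega+hz)-s(z_1^2+\dots+z_n^2).
\end{equation*}
Since $\omega+h\mathbf B\subseteq\xi_\nu+2h\mathbf B$ and $x\notin S_\nu$, we have $|\nabla\Psi|\geq ht-4s=2s$ on $\mathbf B$. By Lemma \ref{lem-contour}, the integral over $|z|<1$ is $O(e^{-s})$. Thus $|\FF(be^{i\lambda\phi})|\leq C\lambda^{-n}$ outside $S$. This suffices for $|x|\leq C_1\lambda$, where $C_1:=1+2\max_K|\nabla\phi|$. For $|x|>C_1\lambda$, integration by parts gives the bound $C(\lambda^\eta/|x|)^{2n+2}\leq C|x|^{-n-1}$.
\end{proof}

\begin{theorem}\label{the-waves}
Let $1\leq k\leq n-1$ and $N\geq n+1$. Let $\phi\in\mathcal C^\infty(\Omega)$ be real-valued with $\rank\phi''\leq k$, and let $a,\widetilde a\in\DD(\Omega)$ satisfy $\widetilde a=1$ on $K=\supp a$. There is a tangent family $\WW$ such that $\|\WW\|\leq C$ and
\begin{equation*}
\|ae^{i\lambda\phi}-\lambda^{k/2}\widetilde a\WW_\lambda\|_{\FF L^1}\leq C\lambda^{k/2-\delta},\quad\lambda\geq1.
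\end{equation*}
Here $\delta>0$ depends only on $n$ and $N$, and $C$ is uniform for $\phi$ in bounded subsets of $\mathcal C^\infty(\Omega)$.
\end{theorem}

\begin{proof}
We keep the normalisation made above and let $\gamma$ run through $1,1/2,1/4,\ldots$. Choose a nonnegative $\beta\in\DD(\{1/2<|t|<2\})$ with $\sum_\gamma\beta(t/\gamma)=1$ for $0<|t|\leq1$. By Lemma \ref{lem-chart} $(i)$, the functions $a\beta(J/\gamma)$ satisfy \eqref{ine-admissible} uniformly in $\gamma$. Let $\WW^\gamma$ be the families which Proposition \ref{pro-regular} assigns to them, and set $\WW:=\sum_\gamma\WW^\gamma$. Then $\|\WW\|\leq C\sum_\gamma\gamma^{1/4}\leq C$. Set $F_\lambda:=ae^{i\lambda\phi}-\lambda^{k/2}\widetilde a\WW_\lambda$. In view of \eqref{ine-fl} and \eqref{ine-family}, we only need to estimate $F_\lambda$ for large $\lambda$.\\
\indent Set $\sigma:=1/(4A_0)$ and $\eta:=\varepsilon\sigma$. Tile $\RR^n$ by cubes $Q$ of side $\lambda^{-\eta}$. Take a nonnegative partition of unity $\{\theta_Q\}$ with $\supp\theta_Q\subseteq2Q$ and $|\partial^\alpha\theta_Q|\leq C_\alpha\lambda^{\eta|\alpha|}$. We retain the cubes for which $2Q$ meets $K$, and call such a cube \textit{flat} if $|J|\leq\lambda^{-\sigma}$ on $4Q$. Let $\theta$ be the sum of $\theta_Q$ over the flat cubes, and define $b_*$ by
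\begin{equation*}
a=a\theta+\sum_{\gamma\geq\lambda^{-2\sigma}}b_\gamma+b_*,\qquad b_\gamma:=a(1-\theta)\beta(J/\gamma).
\end{equation*}
\indent\underline{The term $a\theta$.} Lemma \ref{lem-concentration} applies with $\tau=\lambda^{-\sigma}$, and $5n\eta\leq\sigma/2$. The Cauchy--Schwarz inequality on $S$ and Plancherel's theorem give $\|a\theta e^{i\lambda\phi}\|_{\FF L^1}\leq C\lambda^{k/2-\sigma/4}$.\\
\indent\underline{The terms $b_\gamma$.} For all of them, $\gamma^{-4}\leq\gamma^{-A_0}\leq\lambda^{1/2}$. If $\gamma>2\lambda^{-\sigma}$, then $b_\gamma=a\beta(J/\gamma)$, so
\begin{equation*}
\|b_\gamma e^{i\lambda\phi}-\lambda^{k/2}\widetilde a\WW^\gamma_\lambda\|_{\FF L^1}\leq C\gamma^{-A_0}\lambda^{k/2-1}.
\end{equation*}
If $\gamma\leq2\lambda^{-\sigma}$, then $\lambda^\eta\leq2\gamma^{-\varepsilon}$. Hence $b_\gamma$ still satisfies \eqref{ine-admissible}, and Proposition \ref{pro-regular} together with \eqref{ine-family} gives $\|b_\gamma e^{i\lambda\phi}\|_{\FF L^1}\leq C\lambda^{k/2}(\gamma^{1/4}+\gamma^{-A_0}\lambda^{-1})$. Finally, $\sum_{\gamma\leq2\lambda^{-\sigma}}\|\WW^\gamma\|\leq C\lambda^{-\sigma/4}$. Summing all of these estimates, we obtain
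\begin{equation}\label{ine-reduction}
\|F_\lambda-b_*e^{i\lambda\phi}\|_{\FF L^1}\leq C\lambda^{k/2-\sigma/4}.
\end{equation}
\indent\underline{The term $b_*$.} We have $|b_*|\leq|a|$. At a point where $b_*\neq0$, it holds that $|J|\leq2\lambda^{-2\sigma}$, and the point lies in $2Q$ for some cube $Q$ which is not flat. For such $Q$, let $P$ be the Taylor polynomial of $J$ of degree $d:=2/\varepsilon$ at the centre of $Q$. For large $\lambda$, we have $|J-P|\leq\lambda^{-2\sigma}$ on $4Q$ and $\max_{4Q}|P|\geq\lambda^{-\sigma}/2$. We apply \eqref{ine-remez} on $4Q$ and sum over $Q$ to find $\|b_*\|_{L^2}^2\leq C\lambda^{-\sigma/d}$.\\
\indent Set $\delta:=\sigma/(10nd)$. Apply Lemma \ref{lem-concentration} to $a$ itself, with $\tau=1$ and with $\delta$ in place of $\eta$. The resulting set satisfies $|S|\leq C\lambda^{k+\sigma/(2d)}$. By \eqref{ine-reduction},
\begin{equation*}
\int_S|\FF F_\lambda|dx\leq C\lambda^{k/2-\sigma/4}+C|S|^{1/2}\|b_*\|_{L^2}\leq C\lambda^{k/2-\sigma/(4d)}.
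\end{equation*}
Outside $S$ we estimate the two terms in the definition of $F_\lambda$ separately. Since $S$ contains $\lambda\nabla\phi(K)+B(0,\lambda^\delta)$, the lemma and \eqref{ine-family} give $\int_{\RR^n\backslash S}|\FF F_\lambda|dx\leq C+C\lambda^{k/2-\delta}$. The theorem follows.
\end{proof}

\section{The weak type $(1,1)$ of Fourier integral operators}

We begin by integrating Theorem \ref{the-waves} over $\lambda$ for a homogeneous phase. It will be essential that the multipliers which appear are the same for all phases.

\begin{proposition}\label{pro-factor}
Let $1\leq k\leq n-1$, let $\Gamma$ be an open cone in $\RR^n\backslash\{0\}$ and let $\psi\in\XX_0(\RR^n)$ be supported in $\Gamma$. There are $\psi_q\in\XX_0(\RR^n)$, $q\in\ZZ^n$, homogeneous for $|\xi|\geq3$ and satisfying
\begin{equation}\label{ine-psiq}
|\partial^\alpha\psi_q(\xi)|\leq C_\alpha\langle q\rangle^{|\alpha|}\langle\xi\rangle^{-|\alpha|},\quad\alpha\in\NN^n,
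\end{equation}
with the following property. Let $N\geq n+1$ and let $\phi\in\mathcal C^\infty(\Gamma)$ be real-valued and positively homogeneous of degree $1$, with $\rank\phi''\leq k$. Then there are $g\in L^1(\RR^n)$ and measures $\mu_q$ supported in $B(0,C)$ such that
\begin{equation}\label{ide-factor}
|\cdot|^{-k/2}\psi e^{-i\phi}=\sum_{q\in\ZZ^n}\psi_q\FF\mu_q+\FF g,\qquad\|\mu_q\|\leq C\langle q\rangle^{-N},\quad\|g\|_{L^1}\leq C.
\end{equation}
The constant $C$ is uniform for $\phi$ in bounded subsets of $\mathcal C^\infty(\Gamma)$.
\end{proposition}

\begin{proof}
Choose $\beta\in\DD((1,2))$ with $\int\beta(t)dt/t=1$ and set $a(\xi):=|\xi|^{-k/2}\beta(|\xi|)\lim_{t\rightarrow\infty}\psi(t\xi)$. Then $a\in\DD(\Gamma)$. The function $\int_1^\infty\lambda^{-k/2}a(\cdot/\lambda)d\lambda/\lambda$ differs from $|\cdot|^{-k/2}\psi$ by an element of $\DD(\Gamma)$, whose product with $e^{-i\phi}$ we include in $\FF g$. Take $\widetilde a\in\DD(\Gamma\cap B(0,3))$ equal to $1$ on $\supp a$ and set
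\begin{equation*}
\psi_q(\xi):=\int_1^\infty\widetilde a(\xi/\lambda)e^{iq\xi/\lambda}\frac{d\lambda}\lambda.
\end{equation*}
These functions vanish near $0$, are homogeneous for $|\xi|\geq3$ and satisfy \eqref{ine-psiq}.\\
\indent Apply Theorem \ref{the-waves} to $-\phi$. By Euler's identity, the tangent functions are linear: $\ell_\vartheta(\xi)=-x_\vartheta\xi$ with $x_\vartheta\in\nabla\phi(\supp a)$ whenever $c_\vartheta\neq0$. Let $c_q(\vartheta)$, $q\in\ZZ^n$, be the Fourier coefficients of $\widetilde ac_\vartheta$ on $(-\pi,\pi)^n$. Let $\mu_q$ be the image of the measure $c_q(\vartheta)d\vartheta$ under $\vartheta\mapsto x_\vartheta$. Then $\|\mu_q\|\leq C\langle q\rangle^{-N}\|\WW\|$. After one more multiplication by $\widetilde a$, the theorem reads
\begin{equation*}
\lambda^{-k/2}a(\xi)e^{-i\lambda\phi(\xi)}=\sum_q\widetilde a(\xi)e^{iq\xi}\FF\mu_q(\lambda\xi)+R_\lambda(\xi),\qquad\|R_\lambda\|_{\FF L^1}\leq C\lambda^{-\delta}.
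\end{equation*}
Replace $\xi$ by $\xi/\lambda$ and integrate over $\lambda\geq1$ against $d\lambda/\lambda$. The integral of $R_\lambda(\cdot/\lambda)$ converges in $\FF L^1$, and \eqref{ide-factor} follows.
\end{proof}

Before turning to $L^1$, we record a consequence for general Banach spaces. Its hypotheses hold for every translation-modulation invariant Banach space which satisfies condition $(iv)$ of \cite{PPT}.

\begin{corollary}
Let $E$ be a Banach space with continuous inclusions $\SSS(\RR^n)\subseteq E\subseteq\SSS'(\RR^n)$, the first of them dense. Assume that the translation by $x$ has norm $O(\langle x\rangle^\tau)$ on $E$ for some $\tau\geq0$, and that $\chi(D)$ is continuous on $E$ for each $\chi\in\XX(\RR^n)$. Then, for $k$, $\psi$ and $\phi$ as in Proposition \ref{pro-factor}, the operator $|D|^{-k/2}\psi(D)e^{-i\phi(D)}$ is continuous on $E$.
\end{corollary}

\begin{proof}
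The translations are strongly continuous on $E$, so the convolution with a measure $\mu$ has norm at most $C\int\langle x\rangle^\tau d|\mu|$. The smooth functions which are homogeneous of degree $0$ for $|\xi|\geq3$ form a Fr\'echet space. The closed graph theorem applied on this space, together with \eqref{ine-psiq}, gives an integer $p>n+\tau$ such that $\psi_q(D)$ has norm at most $C\langle q\rangle^p$ on $E$. Take $N:=p+n+1$. The series in \eqref{ide-factor} then defines a continuous operator on $E$. For large $|x|$, integration by parts shows that $|\FF^{-1}\psi_q(x)|\leq C\langle q\rangle^p|x|^{-p}$ and that the inverse Fourier transform of the left-hand side of \eqref{ide-factor} is $O(|x|^{-p})$. Hence $\langle\cdot\rangle^\tau g\in L^1(\RR^n)$, so the convolution with $g$ is continuous on $E$ as well.
\end{proof}

Let $X\subseteq\RR^n$ and $Y\subseteq\RR^m$ be open. Let $\Lambda\subseteq(T^*X\backslash0)\times(T^*Y\backslash0)$ be a homogeneous canonical relation which is closed in $T^*(X\times Y)\backslash0$. We denote by $I^r(X,Y;\Lambda)$ the Fourier integral operators of order $r$ associated with $\Lambda$, with the conventions of \cite[Chapter XXV]{hor4}. They map $\DD(Y)$ continuously into $\mathcal C^\infty(X)$. Such an operator $T$ is \textit{locally of weak type $(1,1)$} if for all $\varphi_1\in\DD(X)$ and $\varphi_2\in\DD(Y)$ there is $C>0$ such that
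\begin{equation*}
\|\varphi_1T(\varphi_2f)\|_{1,\infty}\leq C\|f\|_{L^1},\quad f\in\SSS(\RR^m).
\end{equation*}
We can now prove the result announced in the introduction.

\begin{theorem}\label{the-main}
Assume that the projection $\Lambda\rightarrow Y$ is a submersion and that the projection $\Lambda\rightarrow X\times Y$ has rank at most $m+k$ at every point, where $0\leq k\leq n-1$. If
\begin{equation}\label{ine-order}
r\leq-\frac k2+\frac{n-m}4,
\end{equation}
then every $T\in I^r(X,Y;\Lambda)$ is locally of weak type $(1,1)$. Conversely, if some $T\in I^r(X,Y;\Lambda)$ is locally of weak type $(1,1)$ and is elliptic at a point of $\Lambda$ where the rank equals $m+k$, then \eqref{ine-order} holds.
\end{theorem}

\begin{remark}
Since $\Lambda$ is conic, the rank hypothesis always holds with $k=n-1$. For local canonical graphs, \eqref{ine-order} reads $r\leq-k/2$. In that setting, the first assertion for $k=n-1$ is \cite[Theorem 1.1]{Tao} and the converse is due to Cardona and Ruzhansky \cite{CR1}.
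\end{remark}

\begin{proof}
We first recall the standard normal form. Set $s:=r+(m-n)/4$, so that \eqref{ine-order} means $s\leq-k/2$. Let $p_0=(x_0,\xi_0,y_0,\eta_0)\in\Lambda$. The slice $\Lambda\cap\{y=y_0\}$ is a manifold of dimension $n$, and its projection to $T^*X$ is an immersion. Indeed, a tangent vector $(0,0,0,\dot\eta)$ to $\Lambda$ is symplectically orthogonal to $T\Lambda$, and this forces $\dot\eta=0$ because $\Lambda\rightarrow Y$ is a submersion. Since $\xi dx=\eta dy$ on $\Lambda$, the image of the slice is locally a conic Lagrangian manifold in $T^*X\backslash0$. By \cite[Theorem 21.2.16]{hor3}, the coordinates near $x_0$ can be chosen so that $\xi$ parametrises this manifold. Then $(y,\xi)$ are coordinates on a conic neighbourhood of $p_0$ in $\Lambda$. The function $\Phi(y,\xi):=x(y,\xi)\xi$ satisfies $d\Phi=xd\xi+\eta dy$, so there
\begin{equation*}
\Lambda=\{(\Phi_\xi(y,\xi),\xi,y,\Phi_y(y,\xi))\}.
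\end{equation*}
In particular, the rank of $\Lambda\rightarrow X\times Y$ equals $m+\rank\Phi_{\xi\xi}$. By \cite[Proposition 25.1.5]{hor4}, $T$ agrees microlocally near $p_0$ with an operator $T_0$ of the form
\begin{equation}\label{ide-normal}
\FF(T_0f)(\xi)=\int_{\RR^m}e^{-i\Phi(y,\xi)}a(y,\xi)f(y)dy,\qquad a\in S^s_{1,0}.
\end{equation}
Here the dependence of the amplitude on $x$ has been removed as usual, by Taylor expansion at $x=\Phi_\xi$, integration by parts and asymptotic summation. We may assume that $\Phi$ is defined near $Y_0\times\Gamma$, where $Y_0$ is a closed ball of radius less than $1$ centred at $y_0$ and $\Gamma$ is a convex open cone in $\RR^n\backslash\{0\}$. We may also assume that $\supp a\subseteq Y_0\times\{\psi=1\}$ for some $\psi\in\XX_0(\RR^n)$ supported in $\Gamma$.\\
\indent\underline{The sufficiency of \eqref{ine-order}.} Smooth kernels and changes of coordinates do not affect the local weak type. By a microlocal partition of unity applied to the kernel, it is thus enough to estimate $T_0$. Expand $|\xi|^{k/2}a(y,\xi)$ in a Fourier series with respect to $y\in y_0+(-\pi,\pi)^m$. This gives
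\begin{equation*}
a(y,\xi)=|\xi|^{-k/2}\psi(\xi)\sum_{j\in\ZZ^m}e^{ijy}a_j(\xi),\quad y\in Y_0,\qquad|\partial^\alpha a_j(\xi)|\leq C_\alpha\langle j\rangle^{-2m-2}\langle\xi\rangle^{-|\alpha|}.
\end{equation*}
Set $N:=3n+2$. If $k\geq1$, Proposition \ref{pro-factor} gives \eqref{ide-factor} for all the phases $\Phi(y,\cdot)$, $y\in Y_0$, with the same $\psi_q$ and the same $C$. If $k=0$, these phases are linear on $\Gamma$, so \eqref{ine-psiq} and \eqref{ide-factor} hold with a single term, in which $\psi_0:=\psi$ and $\mu_0$ is a Dirac mass. To include $\FF g$ in the series, we add one index $q=*$ and set $\psi_*:=1$ and $\langle*\rangle:=1$.\\
\indent Let $\mathcal K$ be the set of all sums $\sum_q\psi_q\FF\mu_q$ in which the $\mu_q$ are measures on $\RR^n$ with $\|\mu_q\|\leq C\langle q\rangle^{-N}$. It is absolutely convex. It is also weakly compact in $\SSS'(\RR^n)$, being a continuous image of a product of weak-$*$ compact balls. It contains $|\cdot|^{-k/2}\psi e^{-i\Phi(y,\cdot)}$ for every $y\in Y_0$. Let $f\in\SSS(\RR^m)$ with $\|f\|_{L^1}\leq1$. By the Hahn--Banach theorem, $\mathcal K$ also contains the integral of these functions against $e^{ijy}f(y)dy$ over $Y_0$. Hence there are measures $\mu_{j,q}$ such that
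\begin{equation*}
T_0f=\sum_{j,q}(a_j\psi_q)(D)\mu_{j,q},\qquad\|\mu_{j,q}\|\leq C\langle q\rangle^{-N}.
\end{equation*}
Let $\chi_t$, $t>0$, be a standard mollifier. After convolution with $\chi_t$ the series converges absolutely and uniformly. By \eqref{ine-mikhlin} and \eqref{ine-psiq},
\begin{equation*}
\|(a_j\psi_q)(D)(\chi_t*\mu_{j,q})\|_{1,\infty}\leq C\langle j\rangle^{-2m-2}\langle q\rangle^{-2n-2}.
\end{equation*}
The square roots of these bounds are summable, so \eqref{ine-weak-sum} gives $\|\chi_t*T_0f\|_{1,\infty}\leq C$ with $C$ independent of $t$ and $f$. The function $T_0f$ is smooth because $\Phi_y\neq0$. Letting $t\rightarrow0$ and using Fatou's lemma, we conclude that $\|T_0f\|_{1,\infty}\leq C$.\\
\indent\underline{The necessity of \eqref{ine-order}.} Let $p_0$ be the point in the statement. Then $\rank\Phi_{\xi\xi}(y_0,\xi_0)=k$, and $|a(y_0,\xi)|\geq c|\xi|^s$ for large $\xi$ in a conic neighbourhood of $\xi_0$. Take $\varphi_1$ and $\varphi_2$ with small supports, equal to $1$ near $x_0$ and $y_0$ respectively. Choose $f\in\SSS(\RR^m)$ such that $\FF f$ is supported in a small neighbourhood of $\eta_0$ and equals $1$ near $\eta_0$. Choose $b\in\DD(\RR^n)$ with integral $1$, supported in a small neighbourhood of $\xi_0$ on which $\FF f(\Phi_y(y_0,\cdot))=1$. For large $\lambda$, set
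\begin{equation*}
f_\lambda(y):=\lambda^mf(\lambda(y-y_0)),\qquad h_\lambda(x):=\int_{\RR^n}e^{i\lambda(\Phi(y_0,\xi)-x\xi)}\frac{\lambda^sb(\xi)}{a(y_0,\lambda\xi)}d\xi.
\end{equation*}
The amplitudes of $h_\lambda$ are bounded in $\DD(\RR^n)$. Stationary phase in the $k$ directions orthogonal to $\ker\Phi_{\xi\xi}(y_0,\xi_0)$ gives $\|h_\lambda\|_{L^\infty}\leq C\lambda^{-k/2}$. By \eqref{ide-normal} and dominated convergence,
\begin{equation*}
\lambda^{-s}\langle T_0f_\lambda,h_\lambda\rangle=\iint e^{i\lambda(\Phi(y_0,\xi)-\Phi(y_0+z/\lambda,\xi))}\frac{a(y_0+z/\lambda,\lambda\xi)}{a(y_0,\lambda\xi)}f(z)b(\xi)dzd\xi\rightarrow1,\quad\lambda\rightarrow\infty.
\end{equation*}
Outside a small neighbourhood of $(x_0,y_0)$, all Schwartz seminorms of $h_\lambda\otimes f_\lambda$ decrease rapidly in $\lambda$. The spectrum of this function lies in $\lambda$ times a small neighbourhood of $(-\xi_0,\eta_0)$. The kernel of $\varphi_1T\varphi_2-T_0$ has no wave front near $(x_0,\xi_0,y_0,-\eta_0)$, so its pairing with $h_\lambda\otimes f_\lambda$ decreases rapidly. Thus $u_\lambda:=\varphi_1T(\varphi_2f_\lambda)$ satisfies $\|u_\lambda\|_{L^1}\geq c\lambda^{s+k/2}$. On the other hand, $u_\lambda$ is supported in a fixed compact set, it is bounded by a power of $\lambda$, and $\|u_\lambda\|_{1,\infty}\leq C$ by assumption. Integrating its distribution function gives $\|u_\lambda\|_{L^1}\leq C\log\lambda$. Hence $s\leq-k/2$.
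\end{proof}

We close with three examples. The first is the phase $\Phi(y,\xi)=y\xi+(y_1\xi_1+y_2\xi_2)^2/\xi_3$ near $y=0$ and $\xi=(0,0,1)$ in $\RR^3$ (cf. \cite{R2}). The rank of $\Phi_{\xi\xi}$ drops from $1$ to $0$ at $y_1=y_2=0$, and its kernel has no limit there. The critical order is $-1/2$, whereas \cite{Tao} covers the orders up to $-1$.\\
\indent For the other two, let $M$ be a closed Riemannian manifold of dimension $n$; the theorem is local, so it applies on $M$. For fixed $t\neq0$, the operator $(1-\Delta)^{-\sigma/2}e^{it\sqrt{-\Delta}}$ is of weak type $(1,1)$ if and only if $\sigma\geq(n-1-d)/2$, where $d\geq0$ is the least multiplicity with which the endpoints of a geodesic of length $|t|$ are conjugate. Finally, the Duhamel operator $F\mapsto\int_0^1(1-\Delta)^{-(n-1)/4}e^{it\sqrt{-\Delta}}F(t,\cdot)dt$ maps $L^1((0,1)\times M)$ into weak $L^1(M)$. This is the case $m=n+1$, $k=n-1$ of Theorem \ref{the-main}. It cannot be obtained by integrating the fixed time estimates, since weak $L^1$ is not normable.

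\end{document}
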